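# Minimax rates and simultaneous inference for Berkson regression with unknown error distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In regression with Berkson errors, the regression function is usually recovered by deconvolving the conditional mean of the response. This requires the distribution of the error in the predictor to be known, and it yields logarithmic rates when that error is normal. We study the fixed design model when both error distributions are unknown and there is no side information. We construct a uniform confidence band with guaranteed finite-sample coverage over a Hölder ball of order $m>2$, and we bound its width for functions with a unique nondegenerate maximum. The attainable rate turns out to be governed by the error in the *response*. Suppose that this error is ordinary smooth of order $\beta$ and that the critical points of the function are nondegenerate. Then, away from the level zero and up to logarithmic factors, the width is at most $n^{-m/(2m+2\beta-1)}$ at regular points and $n^{-m/(2m+4\beta-2)}$ near critical points. This holds for every centered sub-exponential Berkson error, normal errors included, and both exponents are optimal for $\beta>3/2$. Without smoothness conditions on the errors, the minimax rate is exactly $(\ln\ln n/\ln n)^m$.

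## 1 Introduction

In a designed experiment, the value at which a predictor is set is often not the value at which it acts. A furnace is set to a temperature $w$, for instance, while the specimen inside is exposed to $w+\Delta$. The response then follows the Berkson errors-in-variables model (Berkson, 1950),

$$Y=g(w+\Delta)+\varepsilon, \tag{1}$$

with independent centered errors $\Delta$ and $\varepsilon$. This differs from the classical model, in which the error is independent of the true predictor rather than of the recorded one.

The mean of $Y$ in (1) is a convolution of $g$. Proksch, Bissantz and Holzmann (2020) deconvolve it and obtain uniform confidence bands for $g$. They assume that the density of $\Delta$ is known and that its Fourier transform decays polynomially, say with exponent $\beta_\Delta$. The first assumption is hard to justify because $\Delta$ is never observed, and the second excludes normal errors. For Hölder smoothness $m$, deconvolution of the mean gives the rate $n^{-m/(2m+2\beta_\Delta+1)}$ under these assumptions, and a logarithmic rate for normal $\Delta$.

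In this paper we ask what can be achieved when neither error distribution is known. We use the whole distribution of the response and construct a single band, which is valid for every sample size. If $g$ has a unique nondegenerate maximum, its width is bounded as follows. Logarithmic factors are omitted in the last two rows.

| $\varepsilon$ | $\Delta$ | Further conditions | Width |
|---|---|---|---|
| sub-exponential | sub-exponential | none | $(\ln\ln n/\ln n)^m$ |
| ordinary smooth ($\beta$) | sub-exponential | nondegenerate critical points, levels away from $0$ | $n^{-m/(2m+2\beta-1)}$ at regular points, $n^{-m/(2m+4\beta-2)}$ uniformly |
| ordinary smooth ($\beta$) | ordinary smooth ($\beta_\Delta$) | $\beta\le\min(\beta_\Delta+1,\,m-\frac12)$ | $n^{-m/(2m+2\beta_\Delta+1)}$ |

The second row is our main result. It gives polynomial rates for normal Berkson errors, even when their distribution is unknown. We prove matching lower bounds for the first row and, for $\beta>3/2$, for the second. The third row recovers the known-error deconvolution rate without knowledge of the error. We also show that this is impossible for normal $\varepsilon$: no polynomial rate is then attainable, even if the density of $\Delta$ is known to be close to the Laplace density.

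Nonparametric Berkson regression with a known error density is treated by Delaigle, Hall and Qiu (2006) and, for normal errors, by Meister (2010). Wang (2004) uses two conditional moments to estimate parametric models. Schennach (2013) allows unknown error distributions and proves consistency, given an instrument and a one-to-one regression function. For classical errors, Kato and Sasaki (2019) construct bands from auxiliary data. Identification without side information is studied by Schennach and Hu (2013) for classical errors and by Hu, Schennach and Shiu (2022) for monotone models with nonclassical errors. Gassiat, Le Corff and Lehéricy (2022) obtain logarithmic rates for multivariate density deconvolution with unknown noise. We know of no published rates or bands for (1) with a nonparametric unknown distribution of $\Delta$.

Several of our tools are borrowed. Deconvolution in the response variable underlies uncoupled isotonic regression (Carpentier and Schlüter, 2016; Rigollet and Weed, 2019), and the latter paper obtains the rate $\ln\ln n/\ln n$ by moment matching. Eliminating an unknown filter by cross-convolution is due to Xu, Liu, Tong and Kailath (1995). Estimated error distributions in deconvolution were analysed by Neumann (1997). Bands that invert multiscale tests appear in Dümbgen (2003) and Davies, Kovac and Meise (2009).

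Section 2 describes the model and the main idea. Section 3 contains the main results, and Section 4 some extensions. Auxiliary lemmas are stated in Section 5, and proofs follow in Sections 6 and 7 and in the Appendix.

We write $\|f\|$ for the supremum norm on $\mathbb R$, $\|f\|_p$ for the $L^p$-norm, $\Phi_f(t)=\int e^{itx}f(x)\,dx$ for the Fourier transform (likewise for measures), and $\langle t\rangle=(1+t^2)^{1/2}$. With $l=\lceil m\rceil-1$, the norm $\|f\|_{C^m}$ is the maximum of $\|f\|,\dots,\|f^{(l)}\|$ and the Hölder constant of $f^{(l)}$ with exponent $m-l$.

## 2 The Berkson model with fixed design and unknown errors

We use the design of Proksch, Bissantz and Holzmann (2020) with $a_n=(\ln n)^{-2}$, and observe the $N=2n+1$ variables

$$Y_j=g(w_j+\Delta_j)+\varepsilon_j,\qquad w_j=\frac{j}{na_n},\quad j=-n,\dots,n. \tag{2}$$

All errors are independent, with $\Delta_j\sim\mu$ and $\varepsilon_j\sim\nu$. The unknown parameter is $\theta=(g,\mu,\nu)$, and $g$ has bounded support.

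If $F(0)=0$, Fubini's theorem gives

$$\int Q(w)\,\mathbb E F\big(g(w+\Delta)\big)\,dw=\int \mathbb E Q(x-\Delta)\,F(g(x))\,dx. \tag{3}$$

The left-hand side can be estimated by deconvolution in the response variable. The required distribution $\nu$ can be learned at the outer design points, where $g(w_j+\Delta_j)=0$ with overwhelming probability.

For affine $Q$ we have $\mathbb EQ(x-\Delta)=Q(x)$. Taking $F=1_{(y,\infty)}$ with $y>0$, we therefore obtain the length and the center of mass of $\{g>y\}$, whatever $\mu$ is. If this set is an interval, they determine it. A level set with several components calls for polynomials $Q$ of higher but bounded degree. Only finitely many moments of $\mu$ then enter, and these can be read off at levels near the maximum of $g$. No division by $\Phi_\mu$ is needed.

## 3 Theory

Fix $m>2$, $L\ge1$ and $\kappa>0$. The first assumption defines the parameter space $\Theta$.

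**Assumption 1.**

(i) The function $g$ vanishes outside $[-1,1]$, and $\|g\|_{C^m}\le L$.

(ii) The errors are centered, with $\mathbb Ee^{|\Delta|/L}\le2$ and $\mathbb Ee^{|\varepsilon|/L}\le2$.

In particular, $\mu$ need not have a density, and $\Phi_\mu$ may have zeros. The remaining assumptions are used only to bound the width of the band. They concern the true parameter and do not enter the construction.

**Assumption 2.** There is an $x^*\in[-1,1]$ such that, with $g^*=g(x^*)$,
$$g(x)\le g^*-\kappa(x-x^*)^2\qquad\text{for all }x\in[-1,1].$$

This implies $g^*\ge\kappa$, $g'(x^*)=0$ and $g''(x^*)\le-2\kappa$.

**Assumption 3.** For some $y_0\in(0,g^*/2]$, we have $|g'(x)|+|g''(x)|\ge\kappa$ whenever $|g(x)|\ge y_0/2$.

Thus $g$ may have several local extrema, provided that those away from the level zero are nondegenerate.

**Assumption 4.** For some $\beta>1$ and all $t\in\mathbb R$,
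$$\kappa\langle t\rangle^{-\beta}\le|\Phi_\nu(t)|\le L\langle t\rangle^{-\beta},\qquad |\Phi_\nu'(t)|\le L\langle t\rangle^{-\beta-1}. \tag{S}$$

Condition (S) is the usual ordinary smoothness condition, here imposed on $\varepsilon$ instead of $\Delta$. The Laplace distribution satisfies it with $\beta=2$.

**Remark 1.** Some condition like Assumption 2 is needed. Let $\psi$ be a bump supported in $(-\frac14,\frac14)$. The function $\psi(x-\frac14)+\psi(x+\frac14)$ with $\Delta$ uniform on $\{\pm\frac12\}$ produces the same data distribution as $\psi(x-\frac12)+\psi(x+\frac12)$ with $\Delta$ uniform on $\{\pm\frac14\}$.

### 3.1 Construction of the confidence band

For a set $I$ of consecutive indices and an interval $J\subset\mathbb R$, put
$$Z(I,J)=\#\{j\in I:Y_j\in J\},\qquad \lambda_\theta(I,J)=\mathbb E_\theta Z(I,J).$$
With $q_n=\sqrt2+\sqrt{\ln(4N^4/\alpha)}$, define

$$\mathcal C_n=\Big\{\tilde\theta\in\Theta:\ \big|\sqrt{Z(I,J)}-\sqrt{\lambda_{\tilde\theta}(I,J)}\big|\le q_n\ \text{ for all }I,J\Big\}. \tag{4}$$

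The band is $[\underline g_n(x),\overline g_n(x)]$, where $\underline g_n(x)$ and $\overline g_n(x)$ are the infimum and supremum of $\tilde g(x)$ over $\tilde\theta\in\mathcal C_n$. No bandwidth has to be chosen.

**Theorem 1.** *For all $n\ge2$, $\alpha\in(0,1)$ and $\theta\in\Theta$, we have $\mathbb P_\theta(\theta\in\mathcal C_n)\ge1-\alpha$. In particular, with probability at least $1-\alpha$ the band contains $g$ on all of $\mathbb R$.*

### 3.2 The width of the band

For a slope $u\ge0$ let

$$r_n(u)=\min\Big\{n^{-\frac{m}{2m+4\beta-2}},\ \big(nu^{2\beta-1}\big)^{-\frac{m}{2m+2\beta-1}}\Big\}. \tag{5}$$

**Theorem 2.** *Let $\theta\in\Theta$ satisfy Assumption 2, and let $\alpha\ge1/n$. There are $C$ and $n_0$, depending only on the constants in the assumptions, such that the following holds on the event $\{\theta\in\mathcal C_n\}$ for $n\ge n_0$.*

1. *The width satisfies*
$$\|\overline g_n-\underline g_n\|\le C\Big(\frac{\ln\ln n}{\ln n}\Big)^m.$$

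2. *If Assumptions 3 and 4 also hold, then simultaneously for all $x$ with $|g(x)|\ge y_0$,*
$$\overline g_n(x)-\underline g_n(x)\le(\ln n)^C\,r_n\big(|g'(x)|\big).$$

The band thus adapts to the unknown $\beta$ and to the local slope of $g$. Taking $\alpha=1/n$, the function $\tilde g$ of any element of $\mathcal C_n$ is an estimator with the same rates.

**Example 1.** For Laplace response errors, the exponent is $m/(2m+3)$ where $|g'|$ is bounded away from zero, and $m/(2m+6)$ uniformly. It does not matter whether $\Delta$ is normal, uniform or discrete. By comparison, deconvolving the mean gives the exponent $m/(2m+5)$ for a known Laplace $\Delta$, and a logarithmic rate for a known normal $\Delta$. There is no conflict with logarithmic lower bounds over full smoothness balls, since these contain functions with flat stretches.

### 3.3 Lower bounds

**Theorem 3.** *Let $y_0=1/4$, let $L$ be large and $\kappa$ small, depending on $m$ and $\beta$, and let $\eta\in(0,1)$. In each of the following cases there is a $c>0$ such that, for all large $n$, there exist $\theta_+,\theta_-\in\Theta$ with the stated properties. They satisfy Assumptions 2 and 3, and the two distributions of the sample are within total variation distance $\eta$.*

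1. *All errors are standard normal, and $|g_+(0)-g_-(0)|\ge c(\ln\ln n/\ln n)^m$.*

2. *Given $\beta>3/2$ and any $x_0\in[n^{-1/(2m+4\beta-2)},\frac14]$, we have $\mu_\pm=N(0,1)$, $\Phi_{\nu_\pm}=\langle\cdot\rangle^{-\beta}$, $g_\pm(x_0)\ge y_0$, $|g_\pm'(x_0)|=2x_0$ and*
$$|g_+(x_0)-g_-(x_0)|\ge c\,r_n(2x_0).$$

3. *Given any $\gamma>0$, we have $\nu_\pm=N(0,1)$ and $|g_+(0)-g_-(0)|\ge n^{-\gamma}$. The densities of $\mu_\pm$ lie within a factor $1\pm\eta$ of the Laplace density $e^{-|x|}/2$, and they satisfy (S) with exponent $2$.*

By the usual two-point argument, every estimator misses by half the stated separation with probability at least $(1-\eta)/2$ under one of the two parameters. Every band with coverage $1-\alpha$ under both is at least as wide as the separation with probability at least $1-2\alpha-\eta$.

The first rate in Theorem 2 is therefore minimax optimal. For $\beta>3/2$ the second is optimal up to logarithmic factors, both uniformly and at each slope in the stated range. Parts 1 and 2 hold even if both error distributions are known. Part 3 shows that for normal $\varepsilon$, the polynomial rates of Proksch, Bissantz and Holzmann (2020) cannot be had without knowledge of $\mu$.

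## 4 Extensions

If both errors are ordinary smooth, we can drop Assumption 3 and cover the whole line, including stretches where $g$ is flat.

**Theorem 4.** *In the setting of Theorem 2, let Assumption 4 hold with $\beta\le m-\frac12$, and let $\mu$ satisfy (S) with an exponent $\beta_\Delta>1$. Then, on $\{\theta\in\mathcal C_n\}$ and for large $n$,*
$$\|\overline g_n-\underline g_n\|\le(\ln n)^C\Big(n^{-\frac{m}{2m+2\beta_\Delta+1}}+n^{-\frac{m}{2m+2\beta-1}}\Big).$$

For $\beta\le\beta_\Delta+1$ this is the known-error deconvolution rate. It covers two Laplace errors whenever $m\ge5/2$.

A bound on the smoothness is unavoidable for honest bands (Low, 1997), but $m$ need not be known for estimation. Given a finite list of candidates that contains $m$, choose the largest one for which $\mathcal C_n$ is nonempty, and take any element of that set. On $\{\theta\in\mathcal C_n\}$ it satisfies $\|\tilde g\|_{C^m}\le2L$, so Theorems 2 and 4 apply to it with $2L$ in place of $L$.

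Our support and moment conditions are stronger than those of Proksch, Bissantz and Holzmann (2020). The band is conservative, and we do not give an efficient algorithm for computing it. The exact logarithmic factors in the polynomial rates remain open.

## 5 Auxiliary lemmas

From now on, $c$ and $C$ denote positive constants that depend only on the constants in the assumptions, and $\ell_n$ denotes a factor $(\ln n)^C$. Their values may change from line to line, and $n$ is large. Call $\theta,\tilde\theta\in\Theta$ *compatible* if

$$\big|\sqrt{\lambda_{\tilde\theta}(I,J)}-\sqrt{\lambda_\theta(I,J)}\big|\le2q_n\qquad\text{for all }I,J. \tag{6}$$

Any two elements of $\mathcal C_n$ are compatible, and $q_n\le C\sqrt{\ln n}$. We write
$$h=\tilde g-g,\qquad H_y(x)=1\{\tilde g(x)>y\}-1\{g(x)>y\}.$$

### 5.1 Consequences of compatibility

**Lemma 1.** *Let $\theta,\tilde\theta$ be compatible, $K=\lfloor\ln n/(100\ln\ln n)\rfloor$ and $1\le l\le K$. Then*
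$$\Big|\int x^j(\tilde g^l-g^l)\,dx\Big|\le n^{-1/6}\quad(j=0,1),\qquad \Big|\int x^j\big(g^l*\tilde g-\tilde g^l*g\big)\,dx\Big|\le n^{-1/6}\quad(0\le j\le K).$$

Fix a smooth probability density $k_0$ supported in $[-1,1]$, and define the smoothed steps
$$F_{y_1,\tau}(y)=\int_0^y\tau^{-1}k_0\big((v-y_1)/\tau\big)\,dv.$$

**Lemma 2.** *Let $\theta,\tilde\theta$ be compatible, and let $\nu$ satisfy Assumption 4. Let $F=F_{y_1,\tau}$ with $1/n\le\tau\le1$, and let $Q$ be a polynomial whose degree and coefficients are bounded by a constant. Then*
$$\Big|\int\mathbb EQ(x-\tilde\Delta)F(\tilde g(x))\,dx-\int\mathbb EQ(x-\Delta)F(g(x))\,dx\Big|\le\ell_nn^{-1/2}\tau^{1/2-\beta}.$$

### 5.2 The geometry of level sets

Here $g$ and $\tilde g$ satisfy Assumption 1(i), and $\|h\|$ is sufficiently small. Comparing $h$ with its Taylor polynomial, and using the equivalence of norms on polynomials of bounded degree, gives a standard interpolation inequality. On any interval of length $\delta\le1$,

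$$\sup|h|\le C\delta^m\quad\Longrightarrow\quad\sup|h^{(j)}|\le C'\delta^{m-j},\qquad j=1,2. \tag{7}$$

In particular, $\|h'\|\le C\|h\|^{1-1/m}$ and $\|h''\|\le C\|h\|^{1-2/m}$.

**Lemma 3.** *Suppose that $|g'(x_0)|+|g''(x_0)|\ge\kappa$ and $\delta_0:=|h(x_0)|^{1/m}>0$. There exist a radius $\varrho\in[c,C]$, an affine function $p$ with coefficients bounded by $C$, and an interval $W$ such that the following holds. The interval $W$ has length at least $c\delta_0(\delta_0+|g'(x_0)|)$ and lies within $C\|h\|^{1/m}$ of $g(x_0)$. For all $y\in W$,*
$$\int_{|x-x_0|\le\varrho}p(x)H_y(x)\,dx\ge c|h(x_0)|,\qquad H_y(x)=0\ \text{ for }\varrho\le|x-x_0|\le2\varrho.$$

**Lemma 4.** *In the situation of Lemma 3, let Assumption 3 hold, and let $|g(x_0)|\ge y_0$, $[y_1-\tau,y_1+\tau]\subset W$ and $q\in\mathbb N$. There is a polynomial $p_1$, whose degree and coefficients are bounded by a constant $D=D(q)$, such that*
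$$\Big|\int_{\mathbb R}p_1H_y\,dx-\int_{|x-x_0|\le\varrho}pH_y\,dx\Big|\le D\tau^{q/2}\qquad\text{for }|y-y_1|\le\tau.$$

## 6 Proofs of Theorems 1, 2 and 3

### Proof of Theorem 1

Let $Z$ be a sum of independent Bernoulli variables with mean $\lambda$. Chernoff's bound and the inequality $z\ln(z/\lambda)-z+\lambda\ge(\sqrt z-\sqrt\lambda)^2$ give
$$\mathbb P\big(|\sqrt Z-\sqrt\lambda|>t\big)\le2e^{-t^2}.$$

Fix $I$, and cut the line at the points where the distribution function of $\lambda_\theta(I,\cdot)$ first reaches $1,\dots,|I|-1$. These points and the open gaps between them form at most $2N-1$ cells, and each gap has mass at most $1$. There are at most $2N^4$ pairs consisting of some $I$ and a union of consecutive cells. With probability at least $1-\alpha$, all their deviations are therefore at most $t=\sqrt{\ln(4N^4/\alpha)}$.

Every interval $J$ lies between two such unions, the smaller one possibly empty, whose masses differ by at most $2$. Its deviation is hence at most $t+\sqrt2$. ∎

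### Proof of Theorem 2, part 1

It suffices to bound $M=\|h\|$ for compatible $\theta,\tilde\theta$, where only $\theta$ is assumed to satisfy Assumption 2.

*Step 1: $M\to0$ uniformly over all such pairs.* Otherwise, the Arzelà–Ascoli theorem yields limits $g\ne\tilde g$, where $g$ satisfies Assumption 2. By Lemma 1 and the Weierstrass theorem, every continuous $F$ with $F(0)=0$ then satisfies
$$\int x^j\big(F(\tilde g)-F(g)\big)\,dx=0\quad(j=0,1),\qquad F(g)*\tilde g=F(\tilde g)*g.$$

Take $F(y)=(y-g^*+s)_+$ with $s\downarrow0$. Since $\int F(\tilde g)=\int F(g)>0$, we have $\max\tilde g\ge g^*$. After normalization, $F(g)$ converges weakly to the point mass at $x^*$. Along a subsequence, $F(\tilde g)$ converges to a probability measure $\Pi$ with mean $x^*$. Hence
$$\tilde g(x-x^*)=\int g(x-u)\,\Pi(du).$$
The left-hand side reaches $g^*$, and $g$ has a unique maximizer, so $\Pi$ is a point mass. Its mean is $x^*$, which gives $\tilde g=g$, a contradiction.

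*Step 2: a polynomial that sees only the peak.* Put $k=\lceil C_1M^{-1/m}\rceil$, where $C_1$ is a large constant fixed in Step 3. We may assume $M\ge(8C_1/K)^m$, since otherwise there is nothing to prove. Then $4k\le K$. By Step 1, $k\to\infty$ and $Mk^2\to0$.

The formula $S(\sin^2\vartheta)=\sin^2(k\vartheta)/(k\sin\vartheta)^2$ defines a polynomial of degree $k-1$. On $[0,1]$ it satisfies $0\le S(z)\le\min\{1,(k^2z)^{-1}\}$, and $|S'|\le2k^2$ by Markov's inequality for polynomials. Also $S(0)=1$. Set
$$F(y)=y^2S(z(y))^4,\qquad z(y)=\frac{g^*+M-y}{g^*+M+L},\qquad \Omega(x)=(1+k|x-x^*|)^{-6}.$$

If $|x|\le1$ and $y$ lies between $g(x)$ and $\tilde g(x)$, then $c(x-x^*)^2\le z(y)\le1$. Therefore $0\le F(y)\le C\Omega(x)$ and $|F'(y)|\le Ck^2\Omega(x)$. For $|x-x^*|\le c/k$ we have $z(g(x))\le1/(4k^2)$, and hence $A:=\int F(g)\ge c/k$. The functions $b=F(g)/A$ and $d=(F(\tilde g)-F(g))/A$ thus satisfy

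$$0\le b\le Ck\Omega,\qquad\int b=1,\qquad|d|\le CMk^3\Omega. \tag{8}$$

Let $G(y)=\int_0^y(g^*-v)F'(v)\,dv$. The polynomials $F$ and $G$ vanish at $0$ and have degree at most $K$. Since $F$ is bounded by $L^2$ on $[-1,0]$, their coefficients are at most $C^K=n^{o(1)}$. By Lemma 1, the three quantities
$$\int d,\qquad\int x\,d(x)\,dx,\qquad A^{-1}\int\big(G(\tilde g)-G(g)\big)$$
are $O(n^{-1/7})$. So are the moments up to order $K$ of
$$R:=A^{-1}\big(F(g)*\tilde g-F(\tilde g)*g\big)=b*h-d*g.$$

*Step 3: conclusion.* We have
$$\big|G(\tilde g)-G(g)-(g^*-g)(F(\tilde g)-F(g))\big|\le CM^2k^2\Omega,$$
and so $|\int(g^*-g)\,d|\le C(M^2k^2+n^{-1/7})$.

Let $\gamma=\min(1,m-2)$. Taylor's formula gives
$$(x-x^*)^2=\frac{2(g^*-g(x))}{|g''(x^*)|}+O(|x-x^*|^{2+\gamma}).$$
Consequently, for every $x_0$, the function $x\mapsto g(x_0-x)$ is a bounded linear combination of $1$, $x$ and $g^*-g(x)$, up to an error $O(|x-x^*|^{2+\gamma})$. With (8) we obtain
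$$\|d*g\|\le C\big(Mk^{-\gamma}+M^2k^2+n^{-1/7}\big)=o(M).$$

On the other hand, (7) and (8) give
$$\|b*h\|\ge M-\|h'\|\int|x-x^*|\,b(x)\,dx\ge M-CM^{1-1/m}/k\ge M/2$$
if $C_1$ is large. Hence $\|R\|\ge M/4$.

Finally, $R$ is supported in $[-2,2]$ and $\|R\|_{C^m}\le C$. For $|t|\le T:=K/(4e)$, expanding the exponential yields
$$|\Phi_R(t)|\le Ce^{|t|}n^{-1/7}+C(2|t|)^K/K!\le C2^{-K}.$$
Let $\mathcal K$ be a Schwartz function whose Fourier transform equals $1$ near $0$ and vanishes outside $[-1,1]$. Convolution with $T\mathcal K(T\cdot)$ changes $R$ by at most $CT^{-m}$, and the result is bounded by $CT2^{-K}$. Thus $M\le4\|R\|\le CK^{-m}$. ∎

### Proof of Theorem 2, part 2

Let $\theta,\tilde\theta$ be compatible. By part 1, $\|h\|$ is small. Put $q=\lceil2m+4\beta\rceil$, take $D$ from Lemma 4, and let
$$\zeta=\max_{j\le D}\big|\mathbb E\tilde\Delta^j-\mathbb E\Delta^j\big|.$$

Let $p_1$ be a polynomial of degree at most $D$ with bounded coefficients. The equation $\mathbb EQ(x-\Delta)=p_1(x)$ is triangular with unit diagonal, so it has a polynomial solution $Q$ with bounded coefficients. Moreover, $\mathbb EQ(x-\tilde\Delta)=p_1(x)+O(\zeta)$ on $[-1,1]$. Since $F(\tilde g)-F(g)=\int F'(y)H_y\,dy$, Lemma 2 gives, for $F=F_{y_1,\tau}$,

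$$\Big|\int F'(y)\int p_1(x)H_y(x)\,dx\,dy\Big|\le\ell_nn^{-1/2}\tau^{1/2-\beta}+C\zeta. \tag{9}$$

*If $p_1$ is affine, the term $C\zeta$ is absent*, because both errors are centered.

Given $x_0$, write $u=|g'(x_0)|$ and $\delta=r_n(u)^{1/m}$, and put $\tau=c\delta(\delta+u)$. The definition (5) implies

$$1/n\le\tau\le Cn^{-1/(2m+4\beta-2)},\qquad n^{-1/2}\tau^{1/2-\beta}\le Cr_n(u). \tag{10}$$

We need only consider points with $|h(x_0)|>r_n(u)$. For these, the interval $W$ of Lemma 3 contains some $[y_1-\tau,y_1+\tau]$, and $F'$ is a probability density on that interval.

*Step 1: points near the peak.* This step does not use Assumption 3. By Assumption 2 we can choose $c_1\in(0,\kappa/2)$ so small that $g''\le-\kappa$ on $\{g\ge g^*-2c_1\}$, and that this set is an interval shorter than the lower bound on $\varrho$ in Lemma 3.

Let $g(x_0)\ge g^*-c_1$. For $y\in W$, the function $H_y$ vanishes outside this interval. The integral in Lemma 3 may therefore be taken over $\mathbb R$. Applying (9) to the affine function $p$ and using (10), we get $|h(x_0)|\le\ell_nr_n(u)$.

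On $B=\{g^*-c_1\le g\le g^*-c_1/4\}$ we have $|g'|\ge c$. Hence

$$\sup_B|h|\le\ell_nr_n(1),\qquad\text{where }r_n(1)=n^{-m/(2m+2\beta-1)}. \tag{11}$$

*Step 2: the moments of $\Delta$.* Let $F=F_{g^*-c_1/2,\;c_1/8}$. Then $F(\tilde g)=F(g)$ outside $B$, so (11) gives $\|F(\tilde g)-F(g)\|\le\ell_nr_n(1)$. Lemma 2 with $Q(w)=w^j$ now shows that
$$\Big|\int\big[\mathbb E(x-\tilde\Delta)^j-\mathbb E(x-\Delta)^j\big]F(g(x))\,dx\Big|\le\ell_nr_n(1),\qquad j\le D.$$
Since $\int F(g)\ge c$, binomial expansion and induction on $j$ give $\zeta\le\ell_nr_n(1)$.

*Step 3: general points.* Let $|g(x_0)|\ge y_0$. Lemmas 3 and 4, together with (9), yield
$$c|h(x_0)|\le\ell_nn^{-1/2}\tau^{1/2-\beta}+C\zeta+D\tau^{q/2}.$$
By (10), $\tau^{q/2}\le Cn^{-1/2}$. Also $r_n(1)\le Cr_n(u)$, because $u\le L$. Hence $|h(x_0)|\le\ell_nr_n(u)$. ∎

### Proof of Theorem 3

Let $g_0\in C^\infty(\mathbb R)$ be even, vanish outside $[-1,1]$, equal $1-x^2$ on $[-\frac12,\frac12]$, and satisfy $g_0'<0$ on $(0,1)$. For large $L$ and small $\kappa$, Assumptions 1(i), 2 and 3 hold for all perturbations of $g_0$ that are supported in $[-\frac12,\frac12]$ and small in $C^m$.

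In this proof $h$ denotes such a perturbation, $c_0$ is a small constant, and $\varphi$ is the standard normal density. We write $p_\pm(y\mid w)$ for the two densities of the response at design point $w$.

*Part 1.* Fix an odd integer $r>2\lceil m\rceil$, and put $D=\lceil4\ln n/\ln\ln n\rceil$ and $k=2rD$. For $2x=\cos\vartheta$ with $\vartheta\in[0,\pi]$, define
$$h(x)=c_0k^{-m}\sin^r(\vartheta)\cos(k\vartheta),\qquad g_\pm=g_0\pm h,$$
with $h=0$ for $|x|>\frac12$. Each differentiation in $x$ costs at most a factor $Ck$ and two powers of $\sin\vartheta$. Hence $\|h^{(j)}\|\le Cc_0k^{j-m}$ for $j\le\lceil m\rceil$, and so $\|h\|_{C^m}\le Cc_0$. Moreover, $|h(0)|=c_0k^{-m}$.

The integral $\int x^i(g_+^l-g_-^l)\,dx$ is a combination of the integrals $\int x^i(1-x^2)^{l-j}h^j\,dx$ with $j$ odd. Since $rj+1$ is even, each of these is the integral over $[0,\pi]$ of $\cos^j(k\vartheta)$ times a polynomial in $\cos\vartheta$ of degree at most $r(i+l)+1$. The first factor contains only odd multiples of the frequency $k$. The integral therefore vanishes for $i+l\le D$.

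Now $p_\pm(y\mid w)=\int\varphi(x-w)\varphi(y-g_\pm(x))\,dx$. Expand the integrand on $[-\frac12,\frac12]$ in powers of $x$ and $g_\pm(x)$. Using $\|\varphi^{(i)}\|\le C^i\sqrt{i!}$ and $\|\varphi^{(l)}\|_1\le\sqrt{l!}$, we find, uniformly in $w$,
$$\|p_+-p_-\|_1\le\sum_{i+l>D}\frac{C^{i+l}}{\sqrt{i!\,l!}}\le\frac{C^D}{\sqrt{D!}}=n^{-2+o(1)}.$$
Summing over the $N$ observations proves part 1.

*Part 2.* Put $\delta=r_n(x_0)^{1/m}$. Then $\delta\le x_0$ and $\delta^{2m}(\delta x_0)^{2\beta-1}=1/n$. Fix an integer $q\ge2\beta$, and define Prouhet's signs $\sigma_j=\pm1$ by
$$\sum_{j<2^q}\sigma_jz^j=\prod_{i<q}(1-z^{2^i}).$$
They satisfy $\sum_j\sigma_jP(j)=0$ for all polynomials $P$ of degree less than $q$. Take $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\psi(0)=1$ and $\psi'(0)=0$. Let $h$ be the odd function with
$$h(x)=c_0\delta^m\sum_{j<2^q}\sigma_j\,\psi\big((x-x_0)/\delta-j\big),\qquad x>0,$$
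and let $g_\pm=g_0\pm h$. These functions have the required slope and separation at $x_0$, and $\|h\|_{C^m}\le Cc_0$.

The distribution $\nu$ is that of a difference of two independent $\Gamma(\beta/2,1)$ variables. Its density is at least $ce^{-3|y|/2}$, and the same is then true of $p_-$. By Plancherel's theorem,
$$\chi^2(p_+,p_-)\le C\sum_\pm\int\big|\Phi_{p_+-p_-}(t\pm\tfrac34i)\big|^2\,dt.$$
For $z=t\pm\frac34i$ we have $|\Phi_\nu(z)|\le C\langle t\rangle^{-\beta}$. Since $g_0$ is even and $h$ is odd,
$$\Phi_{p_+-p_-}(z)=2i\,\Phi_\nu(z)\int_0^\infty\Xi(x)\sin(zh(x))\,dx,\qquad\Xi(x)=\big[\varphi(x-w)-\varphi(x+w)\big]e^{izg_0(x)}.$$

Put $s=\delta x_0\langle t\rangle$, and restrict $x$ to $[x_0-\delta/2,\,x_0+2^q\delta]$. The bracket is $O(x_0)$ and has bounded derivatives, so $|\Xi|\le Cx_0$. The $j$-th derivative of $e^{izg_0}$ is at most $C(x_0|z|+|z|^{1/2})^j$. As $\delta\le\min(x_0,s^{1/2})$, Leibniz' rule gives
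$$\delta^q|\Xi^{(q)}|\le Cx_0s^{(q-1)/2}\qquad\text{for }s\le1.$$

The bumps in $h$ have disjoint supports and the sine is odd. Hence $\sin(zh)$ is orthogonal on $(0,\infty)$ to all polynomials of degree less than $q$, and we may subtract a Taylor polynomial from $\Xi$. Since $\int|\sin(zh)|\le Cc_0\delta^{m+1}\langle t\rangle$, we obtain
$$\chi^2(p_+,p_-)\le Cc_0^2\delta^{2m+2}x_0^2\int\langle t\rangle^{2-2\beta}\min(1,s^{q-1})\,dt\le Cc_0^2\delta^{2m}(\delta x_0)^{2\beta-1}=\frac{Cc_0^2}{n}.$$
The total variation distance between the two samples is thus at most $Cc_0$.

*Part 3.* Fix an integer $q>\max(2,2m/\gamma)$ and put $\omega=n^{2/q}$. With $\psi$ as above, let
$$g^{\vartheta}(x)=g_0(x)+c_0\omega^{-m}\psi(x)\cos(\omega x+\vartheta).$$
We take $g_+=g^0$ and $g_-=g^\vartheta$ for a small fixed phase $\vartheta>0$. Their values at $0$ differ by $c\,\omega^{-m}\ge n^{-\gamma}$.

The functions $u^je^{iku}$ with $0\le j<q$ and $|k|<q$ are linearly independent on $(-1,1)$. Hence there is a real $\rho\in C_c^\infty(-1,1)$, of size $O(\vartheta)$ in $C^1$, such that for these $j$ and $k$,
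$$\int u^je^{iku}\rho(u)\,du=(e^{ik\vartheta}-1)\,1\{j=0\}.$$
Let $f_-$ be the Laplace density and put
$$f_+(x)=f_-(x)+\int f_-(x-u/\omega)\rho(u)\,du.$$
Then $f_+/f_-=1+O(\vartheta)$, and $f_+$ has mass one and mean zero. Furthermore, $\Phi_{f_+}(t)=\Phi_{f_-}(t)(1+\Phi_\rho(t/\omega))$. The second factor is $1+O(\vartheta)$ and has derivative $O(\vartheta\langle t\rangle^{-1})$. So (S) holds for small $\vartheta$. Let $\mu_\pm$ have the densities $f_\pm$.

Taylor expansion in the perturbation gives
$$\varphi(y-g^\vartheta(x))=\sum_{|k|<q}e^{ik(\omega x+\vartheta)}A_k(x,y)+O(\omega^{-q}e^{-y^2/4}).$$
The functions $A_k$ do not depend on $\vartheta$, and $|\partial_x^qA_k|\le Ce^{-y^2/4}$.

Averaging a function $G$ against $f_+$ is the same as averaging $G(x)+\int G(x+u/\omega)\rho(u)\,du$ against $f_-$. By the choice of $\rho$ and Taylor's formula, this operation multiplies $e^{ik\omega x}A_k(x,y)$ by $e^{ik\vartheta}$, up to an error $O(\omega^{-q}e^{-y^2/4})$. It therefore turns the expansion for $g^0$ into the one for $g^\vartheta$. Thus $\|p_+-p_-\|_1\le C\omega^{-q}=Cn^{-2}$, which proves part 3. ∎

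## 7 Proofs of the auxiliary lemmas

We begin with three estimates for a compatible pair. Let $\pi(J)=\sup_v\nu(J-v)$. Since $\lambda_\theta(I,J)\le|I|\pi(J)$, condition (6) implies

$$|\lambda_{\tilde\theta}(I,J)-\lambda_\theta(I,J)|\le4q_n\sqrt{|I|\pi(J)}+4q_n^2. \tag{12}$$

Let $\phi$ be a polynomial as in Lemma 2, or let $\phi(w)=e^{sw}$ with complex $|s|\le a_n$. Its supremum and variation on the design interval are at most $\ell_n$. Define a measure of total mass zero by
$$\Lambda_\phi(J)=\frac1{na_n}\sum_j\phi(w_j)\big[\mathbb P_{\tilde\theta}(Y_j\in J)-\mathbb P_\theta(Y_j\in J)\big].$$
For $\Lambda=\Lambda_\phi$, summation by parts in (12) gives

$$|\Lambda(J)|\le\ell_nn^{-1/2}\big(\pi(J)+1/n\big)^{1/2}. \tag{13}$$

The same bound holds for $\Lambda=\tilde\nu-\nu$. To see this, apply (12) to $I=\{j\ge n/2\}$. For these indices, under both parameters, $Y_j$ equals its response error except with probability $Ce^{-1/(2La_n)}\le1/n$.

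Finally, if $F(0)=0$, then for both parameters

$$\Big|\frac1{na_n}\sum_j\phi(w_j)\mathbb EF(g(w_j+\Delta))-\int\mathbb E\phi(x-\Delta)F(g(x))\,dx\Big|\le\frac{\ell_n}{n}\sup_{[-L,L]}|F'|. \tag{14}$$

Indeed, given $|\Delta|\le1/a_n-1$, this is the error of a Riemann sum, which is at most the mesh times the variation of the integrand. The complementary event has probability $Ce^{-(\ln n)^2/L}$ and is negligible by the Cauchy–Schwarz inequality.

### Proof of Lemma 1

Choose $t_0\le1/(4L)$ such that $|\mathbb Ee^{t\varepsilon}|\ge\frac12$ for complex $|t|\le t_0$. Both measures $\Lambda$ in (13) have mass zero and satisfy $|\Lambda((y,\infty))|\le\ell_ne^{-|y|/L}$. Taking the geometric mean with (13), we find
$$\Big|\int e^{ty}\,\Lambda(dy)\Big|=\Big|\int te^{ty}\Lambda((y,\infty))\,dy\Big|\le\ell_nn^{-1/4},\qquad|t|\le t_0.$$

Let $G(s,t)=\int e^{sx}(e^{tg(x)}-1)\,dx$, and define $\tilde G$ likewise. Apply the last bound with $\phi(w)=e^{sw}$. In it we may replace $\mathbb Ee^{t\tilde\varepsilon}$ by $\mathbb Ee^{t\varepsilon}$ and then divide by this factor. With (14), this gives

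$$\big|\mathbb Ee^{-s\tilde\Delta}\,\tilde G(s,t)-\mathbb Ee^{-s\Delta}\,G(s,t)\big|\le\ell_nn^{-1/4},\qquad|s|\le a_n,\ |t|\le t_0. \tag{15}$$

Both expectations are $1+O(s^2)$. Using (15) at $t$ and at $t'$ eliminates them:

$$\big|G(s,t)\tilde G(s,t')-\tilde G(s,t)G(s,t')\big|\le\ell_nn^{-1/4}. \tag{16}$$

The integrals in the lemma are $j!\,l!$ times the coefficient of $s^jt^l$ in (15), for $j\le1$, and of $s^jt^lt'$ in (16). By Cauchy's estimates they are at most
$$j!\,l!\,a_n^{-j}t_0^{-l-1}\ell_nn^{-1/4}\le e^{5K\ln\ln n}\ell_nn^{-1/4}\le n^{-1/6}.\qquad∎$$

### Proof of Lemma 2

Define $\psi$ by $\Phi_\psi(t)=e^{ity_1}\Phi_{k_0}(\tau t)/\Phi_\nu(-t)$. Condition (S) and Plancherel's theorem give
$$\big\|(\tau+|y-y_1|)\psi(y)\big\|_2\le C\tau^{1/2-\beta}.$$
So $\psi$ is integrable, with $\int\psi=1$ and $\mathbb E\psi(y+\varepsilon)=F'(y)$. Choose the primitive $\Psi$ of $\psi$ for which $\mathbb E\Psi(y+\varepsilon)=F(y)$.

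Suppose that a measure $\Lambda$ of mass zero satisfies $|\Lambda(J)|\le A\min(|J|+\tau,1)^{1/2}$ for all intervals $J$. In the identity $\int\Psi\,d\Lambda=\int\psi(y)\Lambda((y,\infty))\,dy$, add and subtract $\Lambda((y_1,\infty))$. The Cauchy–Schwarz inequality then gives

$$\Big|\int\Psi\,d\Lambda\Big|\le A+A\int|\psi(y)|\min(|y-y_1|+\tau,1)^{1/2}\,dy\le CA\sqrt{\ln n}\;\tau^{1/2-\beta}. \tag{17}$$

Since $\beta>1$, the density of $\nu$ is bounded, and $\pi(J)\le C\min(|J|,1)$. By (13), the bound (17) applies with $A=\ell_nn^{-1/2}$ to $\Lambda_Q$ and to all translates of $\tilde\nu-\nu$. The latter shows that
$$\sup_v\big|\mathbb E\Psi(v+\tilde\varepsilon)-F(v)\big|\le\ell_nn^{-1/2}\tau^{1/2-\beta}.$$
Combining this with the bound for $\int\Psi\,d\Lambda_Q$, we get
$$\Big|\frac1{na_n}\sum_jQ(w_j)\big[\mathbb EF(\tilde g(w_j+\tilde\Delta))-\mathbb EF(g(w_j+\Delta))\big]\Big|\le\ell_nn^{-1/2}\tau^{1/2-\beta}.$$
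Now apply (14). Its error $\ell_n/(n\tau)$ is of no larger order, because $\tau\ge1/n$ and $\beta>1$. ∎

### Proof of Lemma 3

Choose a constant $\varrho_0$ so small that $g''$ varies by at most $\kappa/4$ over distances up to $2\varrho_0$. Then choose a constant $u_0\le\kappa/4$ that is sufficiently small compared with $\varrho_0$. In both cases below, $U=[x_0-2\varrho,x_0+2\varrho]$.

*Case 1: $|g'(x_0)|<u_0$.* Take $\varrho=\varrho_0$. Then $|g''|\ge\kappa/2$ on $U$. Changing the signs of $g$, $\tilde g$ and $y$ if necessary, we may assume $g''<0$. By (7), $\tilde g$ is also strictly concave on $U$. The function $g$ has a critical point $x_c$ within $Cu_0$ of $x_0$. The function
$$v(x)=(g(x_c)-g(x))^{1/2}$$
is Lipschitz on $U$, with $v(x)\asymp|x-x_c|\asymp|g'(x)|$.

We first pass to a point at which $|h|$ is locally almost maximal on both sides of $x_c$. Let $x_1$ maximize $|h(x)|^{1/m}-|v(x)-v(x_0)|$ over $U$, and put $\delta=|h(x_1)|^{1/m}$. Then

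$$\delta\ge\delta_0,\qquad|v(x_1)-v(x_0)|\le\delta,\qquad|h(x)|\le\big(\delta+|v(x)-v(x_1)|\big)^m\ \text{ on }U. \tag{18}$$

By (7) and (18), $h$ has constant sign and $|h|\ge\delta^m/2$ within distance $2c_2\delta$ of $x_1$, for some constant $c_2>0$.

Obtain $x_2$ by moving $x_1$ a distance $c_2\delta$ away from $x_c$. Let $z$ be the point on the other side of $x_c$ with $g(z)=g(x_2)$. Both points lie within $C(u_0+\delta)\le\varrho/2$ of $x_0$. By (18),
$$r:=|x_2-x_c|\ge c\big(\delta+|g'(x_0)|\big).$$
Within distance $c\delta$ of $x_2$ and of $z$, we have $|g'|\asymp r$ and $|h|\le C\delta^m$.

Let $W=\{y:|y-g(x_2)|\le c_3r\delta\}$ with a small constant $c_3$. For $y\in W$, the equation $g=y$ has solutions $a$ and $b$ within $Cc_3\delta$ of $z$ and $x_2$, respectively. Note that $\delta^m/r\le C\delta^{m-1}=o(\delta)$. By the intermediate value theorem, the equation $\tilde g=y$ has solutions $\tilde a,\tilde b$ with
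$$|\tilde a-a|\le C\delta^m/r,\qquad|\tilde b-b|\asymp\delta^m/r.$$
The lower bound here follows from $g(b)-g(\tilde b)=h(\tilde b)$. By strict concavity, neither equation has further solutions in $U$.

On $U$, therefore, $H_y$ is supported between $a$ and $\tilde a$ and between $b$ and $\tilde b$. On the second interval it equals the sign of $h(x_1)$. Take $p(x)=\pm(x-z)$, with the sign that makes $pH_y$ positive there. Since $|x_2-z|\ge r$, the second interval contributes at least $c\delta^m$ to the integral. The first contributes at most
$$C\big(c_3\delta+\delta^m/r\big)\,\delta^m/r\le C(c_3+\delta^{m-2})\,\delta^m$$
in absolute value. For small $c_3$ and small $\|h\|$, the total is at least $c\delta^m\ge c|h(x_0)|$.

Both intervals lie within $\varrho$ of $x_0$, so $H_y$ vanishes on the rest of $U$. Finally, (18) gives $|g(x_2)-g(x_0)|\le C\delta\le C\|h\|^{1/m}$, so $W$ has the stated properties.

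*Case 2: $|g'(x_0)|\ge u_0$.* Take $\varrho=u_0/(4L)$. Then $|g'|\ge u_0/2$ on $U$, and $\tilde g$ is strictly monotone there. Repeat the argument with $v(x)=x$, $x_2=x_1$, $r=1$ and $p=\pm1$. Only the pair $b,\tilde b$ occurs, and it contributes at least $c\delta^m$. ∎

### Proof of Lemma 4

Cut $[-1,1]$ into a bounded number of short intervals. Consider one that meets $\{|g|\ge y_0/2\}$. By Assumption 3, one of $g'$ and $g''$ has modulus at least $\kappa/4$ throughout this interval. By (7), the same derivative of $\tilde g$ has modulus at least $\kappa/8$. Each of the two functions therefore has at most two monotone pieces there. On each piece it stays in $[y_1-\tau,y_1+\tau]$ only along an interval of length at most $C\sqrt\tau$.

Since $|y_1|$ is at least $y_0-C\|h\|^{1/m}$, the other short intervals contain no such points. Thus there are $z_1,\dots,z_J\in[-1,1]$, with $J\le C$, such that for $|y-y_1|\le\tau$ the following holds. The function $H_y$ is a step function supported in $[-1,1]$ with at most $C$ jumps, and each jump lies within $C\sqrt\tau$ of some $z_i$.

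Choose a smooth function $\chi$, with derivatives of each order bounded by a constant, such that $\chi'=p$ for $|x-x_0|\le\varrho$ and $\chi=0$ for $|x-x_0|\ge2\varrho$. By Lemma 3,
$$\int_{\mathbb R}\chi'H_y=\int_{|x-x_0|\le\varrho}pH_y.$$

Let $P$ be the Hermite interpolant of $\chi$ at the nodes $z_1,\dots,z_J$, each repeated $q$ times. Divided differences of $\chi$ are bounded by its derivatives, however close the nodes are. By Newton's formula, $P$ has bounded degree and coefficients, and
$$|\chi(x)-P(x)|\le C\prod_i|x-z_i|^q\qquad\text{on }[-1,1].$$
The integral $\int(\chi-P)'H_y$ is a sum of at most $C$ values of $\pm(\chi-P)$ at the jumps of $H_y$. It is therefore $O(\tau^{q/2})$, and we may take $p_1=P'$. ∎

## Appendix: Proof of Theorem 4

Let $\theta,\tilde\theta$ be compatible. Let $\mathcal K$ be an even Schwartz function with $\Phi_{\mathcal K}=1$ on $[-1,1]$ and $\Phi_{\mathcal K}=0$ outside $[-2,2]$, and write $\mathcal K_k=k\mathcal K(k\cdot)$. For $1\le k\le n^{1/3}$, define $\phi_k$ and $v_k$ by
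$$\Phi_{\phi_k}(t)=\frac{\Phi_{\mathcal K}(t/k)}{\Phi_\mu(-t)},\qquad\Phi_{v_k}(t)=\Phi_{\mathcal K}(t/k)\Big(\frac{\Phi_{\tilde\mu}(-t)}{\Phi_\mu(-t)}-1\Big).$$
Then $\mathbb E\phi_k(\cdot+\Delta)=\mathcal K_k$ and $\mathbb E\phi_k(\cdot+\tilde\Delta)=\mathcal K_k+v_k$.

*Step 1: a local version of Lemma 2.* We claim that for $F=F_{y_1,\tau}$ with $k/n\le\tau\le1$,

$$\big\|\mathcal K_k*(F(\tilde g)-F(g))+v_k*F(\tilde g)\big\|\le\ell_nn^{-1/2}k^{\beta_\Delta+1/2}\tau^{1/2-\beta}. \tag{19}$$

Condition (S) for $\mu$ and Plancherel's theorem give
$$\big\|(k^{-1}+|w|)\phi_k^{(j)}(w)\big\|_2\le Ck^{\beta_\Delta+j-1/2},\qquad j=0,1.$$
Hence $\|\phi_k^{(j)}\|_1\le Ck^{\beta_\Delta+j}$.

Fix $x_0$ and let $\phi(w)=\phi_k(x_0-w)$. Write $\phi_k$ as an integral, with weight $\pm\phi_k'(t)\,dt$, of the indicators of the intervals between $0$ and $t$. Each such interval corresponds to at most $Cn\min(|t|+k^{-1},1)$ consecutive design points. From (12), and the Cauchy–Schwarz inequality as in (17), we get
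$$|\Lambda_\phi(J)|\le\ell_nn^{-1/2}k^{\beta_\Delta+1/2}\big(\pi(J)+k/n\big)^{1/2}.$$

Now repeat the proof of Lemma 2 with this bound in place of (13). The error from $\tilde\nu-\nu$ is multiplied by $(na_n)^{-1}\sum_j|\phi(w_j)|\le Ck^{\beta_\Delta}$. The Riemann sum error is at most $\ell_nk^{\beta_\Delta+1}/(n\tau)$. Both are dominated by the right-hand side of (19), which proves the claim.

*Step 2: a bound for $v_k$.* The bound (11) does not require Assumption 3. Let $|y_1-(g^*-c_1/2)|\le c_1/16$ and $\tau=c_4/k$, with a small constant $c_4$. Since $|g'|\ge c$ on $B$, (11) gives $\|F(\tilde g)-F(g)\|_1\le\ell_nr_n(1)$. By (19) and Bernstein's inequality for band-limited functions,
$$\big\|v_k*(F(\tilde g))'\big\|\le E_k:=\ell_n\big(k^2r_n(1)+n^{-1/2}k^{\beta_\Delta+\beta+1}\big).$$

The function $(F(\tilde g))'$ is the difference of two probability densities, concentrated within $C\tau$ of the two solutions of $\tilde g=y_1$. If $s$ is the distance between these solutions, it follows that
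$$\|v_k(\cdot+s)-v_k\|\le E_k+C\tau\|v_k'\|.$$
As $y_1$ varies, $s$ sweeps out an interval of length at least $c$. Taking differences and chaining, we obtain for all $t\in\mathbb R$
$$\|v_k(\cdot+t)-v_k\|\le C(1+|t|)\big(E_k+\tau\|v_k'\|\big).$$
Since $v_k'=v_k*\mathcal K_{2k}'$ and $\int\mathcal K_{2k}'=0$, this implies $\|v_k'\|\le Ck(E_k+\tau\|v_k'\|)$. For small $c_4$ we conclude that $\|v_k'\|\le CkE_k$.

*Step 3: conclusion.* Let $T\asymp n^{1/(2m+2\beta_\Delta+1)}$ be a power of two. On $[-L,L]$, the identity function equals $\int_{-L-1}^{L+1}F_{y_1,1}\,dy_1$. Together with $\|h-\mathcal K_T*h\|\le CT^{-m}$, the bound (19) therefore gives
$$\|h+v_T*\tilde g\|\le\ell_nT^{-m}.$$

Decompose $\tilde g=\mathcal K_1*\tilde g+\sum_{k=2,4,8,\dots}\tilde g_k$, where $\tilde g_k=(\mathcal K_k-\mathcal K_{k/2})*\tilde g$. Comparing Fourier transforms shows that $v_T*\tilde g_k=0$ for $k>2T$, and that $v_T*\tilde g_k=\mathcal K_T*v_{2k}*\tilde g_k$ otherwise.

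The primitive of $\mathcal K_k-\mathcal K_{k/2}$ is a Schwartz function with vanishing moments, and $\tilde g$ is a compactly supported $C^m$ function. Hence $\tilde g_k$ has a primitive of $L^1$-norm at most $Ck^{-m-1}$. Using $m>2$ and $\beta\le m-\frac12$, we get
$$\|v_T*\tilde g_k\|\le Ck^{-m-1}\|v_{2k}'\|\le Ck^{-m}E_{2k}\le\ell_n\big(r_n(1)+T^{-m}\big).$$

There are $O(\ln n)$ such terms. The remaining term $v_T*\mathcal K_1*\tilde g$ has derivative at most $C\|v_2'\|\le\ell_nr_n(1)$. Thus $h$ is within $\ell_n(r_n(1)+T^{-m})$ of a constant on $[-1,1]$. Since $h(1)=0$, the theorem follows. ∎
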